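# Continuous Grover evolution of a quadrupolar spin in optimal time

Claude

*Autonomous unpublished manuscript*

## Abstract

The continuous Grover algorithm is studied theoretically for a spin with $N=2I+1$ levels, a quadrupolar coupling $\chi I_z^2$, and a radio-frequency field of unrestricted strength. We prove that the Fenner propagator can be realized for every marked level, to any fixed accuracy in operator norm, in a time that decreases with $N$. The time is $O(\ln N/\chi N)$ on average over the marked levels, and also for each level outside an arbitrarily small fraction of them. A lower bound of the same order holds for every level. Earlier single-spin schemes resolve individual lines and need a time of order $1/\chi$ or longer. No ancilla or multiple quantum resonance is used.

## I. INTRODUCTION

Grover's search [1] was given a continuous form by Farhi and Gutmann [2], and Fenner [3] found a constant Hamiltonian that passes through the Grover iterates. Ermakov and Fung [4] realized this Hamiltonian on a spin 3/2 nucleus with a three-frequency radio-frequency (RF) pulse. They reached two of the four marked states. The other two required a triple quantum transition whose frequency coincides with that of the central line.

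Leuenberger and Loss [5] developed multifrequency search for larger nuclear spins, and Godfrin *et al.* [6] demonstrated it on three nuclear levels. Shi *et al.* [7] reached eight levels of a trapped ion, with $O(N)$ multitone pulses per operation. On a quadrupolar nucleus, all such methods must resolve lines that are $2\chi$ apart, so each pulse lasts at least about $1/\chi$. Nonselective rotations and the interaction $I_z^2$ are known to be universal [8], but universality alone gives no estimate of the time.

Spin squeezing [9,10] acts on the much shorter scale $\ln N/\chi N$. For $N$ qubits with all-to-all couplings, Yin [11] proposed a fast GHZ encoding. He later obtained W states and multiply controlled gates in time $N^{-1+\delta}$, using ancillas and many-body interactions [12]. Shou *et al.* [13] proved the optimal time $O(\ln N/N)$ for GHZ encoding with two-body interactions. The rigorous constructions in [12,13] use separately controlled registers prepared in a known state, which a single spin does not have.

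Here we show that the whole Fenner propagator of a single spin, acting on arbitrary inputs, can be produced on the squeezing time scale. The main difficulty is to act on a few states while leaving all the others unchanged.

Several ingredients come from earlier work. Squeezing before and after a small rotation is used in [11–13], and a continuum description of the squeezing in [13]. The dominance of a saddle point in the growth of commutators was pointed out in [14]. We also use a weak pulse train of the DANTE type [15] and the commutator method of [16]. Our lower bound adapts the operator-growth argument of [17].

## II. THE FARHI-GUTMANN-FENNER PROBLEM FOR ARBITRARY SPIN

Let $|m\rangle$, $m=-I,\dots,I$, be the eigenstates of $I_z$. Let $|w\rangle$ be the marked level and $|s\rangle=N^{-1/2}\sum_m|m\rangle$ the uniform state. The Fenner Hamiltonian is

$$H_f=2i\Omega_f\,(|w\rangle\langle s|-|s\rangle\langle w|).\tag{1}$$

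It rotates the plane of $|s\rangle$ and $|w\rangle$ and vanishes on its complement. Denote by $G_w=e^{-iH_ft_f}$ the propagator at the first time $t_f$ for which $G_w|s\rangle=|w\rangle$.

In the frame rotating at the Larmor frequency, the available Hamiltonian is ($\hbar=1$)

$$H(t)=\chi I_z^2+\omega_x(t)I_x+\omega_y(t)I_y ,\tag{2}$$

where $\chi=\omega_Q/4$ in the notation of [4]. The amplitudes are unrestricted, so rotations take arbitrarily little time. For a unitary $V$, let $T_\varepsilon(V)$ be the infimum of the durations of pulses whose propagator is within $\varepsilon$ of $V$ in operator norm, up to a global phase. Put $k=I+1-|w|$, the position of the marked level counted from the nearer end of the ladder.

**Theorem 1.** For every $\varepsilon>0$ there are constants $C$ and $N_0$ with the following property. If $N\ge N_0$, $w$ is any level, and $V$ is the identity on the orthogonal complement of $|s\rangle$, $|w\rangle$ and $|I\rangle$, then

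$$T_\varepsilon(V)\le C\,t_N,\qquad t_N=\frac1\chi\left(\frac{\ln N}{N}+\frac{\ln k}{\sqrt{Nk}}\right).\tag{3}$$

**Theorem 2.** For all sufficiently large $N$, every $w$, and $\varepsilon\le1/4$,

$$T_\varepsilon(G_w)\ge\frac{\ln(N/60)}{2\chi N}.\tag{4}$$

Theorem 1 covers the Fenner and Farhi-Gutmann propagators at all times and the two Grover reflections. It also covers the preparation of $|s\rangle$ or $|w\rangle$ from the polarized state $|I\rangle$.

The bounds have the same order for $|w|\le(1-\gamma)I$ with any fixed $\gamma>0$, for $w=\pm I$, and on average over all $w$. In the worst case, (3) is $O(1/\chi\sqrt N)$. As in [4], the pulse depends on $w$, so there is no conflict with the $\sqrt N$ bound for black-box search.

## III. IMPLEMENTATION

### A. Fast operations

Consider any sequence of triples $(N,w,V)$ as in Theorem 1, with $N\to\infty$. It suffices to prove $T_\varepsilon(V)=O(t_N)$ along a subsequence, since a failure of the theorem would give a sequence with $T_\varepsilon(V)/t_N\to\infty$. We may therefore assume that $w/I$ converges and that $k$ is either bounded or tends to infinity.

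All operators and vectors below are sequences in $N$ unless they are called fixed. We write $A\approx B$ for $\|A-B\|\to0$, and $A\circ B=(AB+BA)/2$. A set is *closed* if it is closed in the seminorm $\limsup_N\|\cdot\|$.

Call a unitary *fast* if its $T_\varepsilon$ is $O(t_N)$ for every $\varepsilon$. Since $-I_z^2=I_x^2+I_y^2-I(I+1)$, the Trotter formula reverses any evolution at twice the cost. The fast unitaries thus form a closed group. The same formula shows that $e^{i\sigma Q/I}$ is fast when $\sigma=O(\ln N)$ and $Q$ is a quadratic form in the spin components with bounded coefficients, plus any linear term.

Let $\mathfrak g$ consist of the bounded sequences $A+iB$, with $A,B$ Hermitian, for which $e^{i\theta A}$ and $e^{i\theta B}$ are fast for every bounded real sequence $\theta$. For bounded generators, the number of factors in the Trotter and group commutator formulas depends only on the accuracy. Hence $\mathfrak g$ is a closed complex Lie algebra. It is invariant under adjoints, multiplication by bounded scalars, and conjugation by fast unitaries. It contains $1$ and the operators $I_j/I$.

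### B. Selecting a band of levels

Let $|r\rangle$ be the coherent state at the point $r=(x,y,z)$ of the unit sphere, and let $\varphi$ be its azimuth. Define

$$\mathrm{Op}(f)=\frac N{4\pi}\int f(r)\,|r\rangle\langle r|\,dr .$$

This map is positive and rotation covariant, and $\|\mathrm{Op}(f)\|\le\sup|f|$. Thus $i[I_j,\mathrm{Op}(f)]=\mathrm{Op}(L_jf)$, where $L_j$ generates rotations about axis $j$.

The identity $I_j\circ|r\rangle\langle r|=(Ir_j+\frac12\nabla r_j\cdot\nabla)|r\rangle\langle r|$ is checked directly at the north pole and follows elsewhere by covariance. Integration by parts gives

$$I_j\circ\mathrm{Op}(f)=\mathrm{Op}\big((I+1)r_jf-\tfrac12\nabla r_j\cdot\nabla f\big).\tag{5}$$

Let $Q$ be a quadratic form, and let $a_t(r)=a(r(t))$ be the transport of a function $a$ by its classical flow. Use $[I_i\circ I_j,A]=I_i\circ[I_j,A]+I_j\circ[I_i,A]$, Eq. (5), and Duhamel's formula. The result is an Egorov estimate (compare [18]):

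$$\big\|e^{i\tau Q/I}\mathrm{Op}(a)e^{-i\tau Q/I}-\mathrm{Op}(a_\tau)\big\|\le\frac CI\int_0^\tau\|a_t\|_{C^2}\,dt .\tag{6}$$

It follows that $\mathrm{Op}(a)\in\mathfrak g$ for every fixed continuous $a$. Indeed, the functions with this property form a closed subspace containing $1,x,y,z$. It is invariant under rotations and, by (6), under the flow of $I_z^2$. Differentiating that flow on $(x+iy)^l$ gives a multiple of $z(x+iy)^l$, a harmonic of degree $l+1$. By induction the subspace contains all harmonics.

Write $C_0$ for the real continuous functions on the line that vanish at infinity.

**Lemma 1.** There is a fixed $f\in C_0$ with $f(0)\ne0$ such that $f(I_z/I^{0.55})\in\mathfrak g$.

*Proof.* Take $Q=-I_z\circ I_y$. Its flow is

$$\dot x=y^2-z^2,\qquad\dot y=-xy,\qquad\dot z=xz,\tag{7}$$

and it conserves $h=yz$. The vector field is $r\times Ar$, with $A$ symmetric and of norm one. A tangent vector obeys $d|\delta r|^2/dt=2(\delta r\times r)\cdot A\,\delta r\le2|\delta r|^2$. Covariant second variations obey the same linear equation with a source $O(e^{2t})$. Hence $\|a_t\|_{C^2}=O(e^{2t})$ for fixed smooth $a$.

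Put $\tau=0.45\ln I$, $\eta=e^{-\tau}$ and $a=z^2b(h)$. Here $b$ is smooth, equals 1 near zero, and is supported in $|h|<h_0$, with $h_0$ a small constant. The error in (6) is $O(I^{-0.1})$, so $\mathrm{Op}(a_\tau)\in\mathfrak g$.

Let $R$ be the rotation about $y$ that sends $z$ to $z\cos\eta+x\sin\eta$. We claim that, uniformly on the sphere,

$$a_\tau(Rr)-a_\tau(r)=d(z/\eta,\varphi)+o(1),\tag{8}$$

where

$$d(\xi,\varphi)=F\big(v(\xi+\cos\varphi)\big)-F(v\xi),\qquad v=\cos^2\frac\varphi2,\qquad F(\xi)=\frac{\xi^2}{(1+\xi^2/4)^2}.$$

Since $|d|\le Cv$ and $F\in C_0$, $d$ tends to zero as $|\xi|\to\infty$, uniformly in $\varphi$. We prove (8) in two regions.

*Region $|h|\ge e^{-0.9\tau}$.* Consider an orbit with $0<|h|\le h_0$. Put $L=\ln(1/|h|)$ and $\rho=\ln|z/y|$, so that $|\rho|\le L$. From (7),

$$\frac d{dt}(x\rho)=2x^2-|\rho|\,|y^2-z^2|,\qquad\text{so}\qquad\int_0^\tau|\rho|\,|y^2-z^2|\,dt\le2\tau+2L .$$

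Where $|\rho|\ge L/2$ we have $y^2+z^2\le C|y^2-z^2|$. Elsewhere $y^2+z^2\le2|h|^{1/2}$. Therefore $\int_0^\tau(y^2+z^2)\,dt\le C(1+\tau/L)$.

The variations $p=\delta z/z$ and $q=\delta y/y$ satisfy $\dot p=-\dot q=\delta x$ and $\delta\dot x=2y^2q-2z^2p$. Thus $|\delta x|+0.01(|p|+|q|)$ grows at a rate of at most $0.02+200(y^2+z^2)$. Its initial value is $O(|\delta r|/|h|)$. For $h_0$ small enough this gives

$$|\nabla a_\tau|\le Ce^{0.05\tau}/|h| .$$

The rotation $R$ changes $h$ by $O(\eta)$, so the left side of (8) is $O(e^{-0.05\tau})$. The right side is also small, because $|z|/\eta\ge e^{0.1\tau}$.

*Region $|h|<e^{-0.9\tau}$.* Both $r$ and $Rr$ now have $|h|\le2e^{-0.9\tau}$ and $b=1$. By continuity and symmetry it suffices to study orbits with $h\ne0$ and $z>0$. Equation (7) gives $\dot z^2=z^2-z^4-h^2$. Its solution is $\alpha\,\mathrm{dn}\,\alpha(t-t_0)$, with $2\alpha^2=1+\sqrt{1-4h^2}$ and complementary modulus $|h|/\alpha^2$. The classical series [19]

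$$\mathrm{dn}\,u=\frac\pi{2K'}\sum_j\mathrm{sech}\frac{\pi(u-2jK)}{2K'},$$

with $K,K'$ the complete elliptic integrals, turns this into a train of pulses:

$$z(t)=\beta\sum_j\mathrm{sech}\,\beta(t-t_j),\qquad\beta=1+O(h^2),\qquad t_{j+1}-t_j=2\ln\frac4{|h|}+o(1)\ge1.8\tau .$$

If $z(0)\ge e^{-0.7\tau}$, some $|t_j|$ is at most $0.7\tau+O(1)$. The next pulse comes after $1.1\tau-O(1)$, so $z(\tau)\to0$.

If $z(0)\le2e^{-0.7\tau}$, all $|t_j|$ are at least $0.7\tau-O(1)$. Let $t_1$ be the first positive one. Then $z(\tau)=\mathrm{sech}(\tau-t_1)+o(1)$. At time zero,

$$z(1+x)=z+\dot z=4e^{-t_1}(1+o(1))+O(e^{-2.1\tau}),$$

where the last term comes from the earlier pulses. Eliminating $t_1$ gives $z(\tau)^2=F\big(z(1+x)/2\eta\big)+o(1)$, with initial values on the right.

Apply the first case to $r$ and $Rr$ when $|z|\ge1.5e^{-0.7\tau}$, and the second case otherwise. This proves (8).

Thus $\mathrm{Op}(d(z/\eta,\varphi))\in\mathfrak g$. Finite averages over rotations about $z$ converge uniformly to $\mathrm{Op}(f(z/\eta))$, where $f\in C_0$ is the mean of $d$ over $\varphi$. Clearly $f(0)>0$.

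This operator is diagonal. Its $m$th entry is the mean of $f(z/\eta)$ under the density proportional to $(1+z)^{I+m}(1-z)^{I-m}$. That density has mean $m/(I+1)$ and variance $O(1/I)=o(\eta^2)$. The entry is therefore $f(m/\eta I)+o(1)$, uniformly in $m$. ∎

### C. Selecting single levels

Choose a level $w_0$ as centre and put $n=m-w_0$. Embed the spin space in $L^2$ of the circle by $|m\rangle\mapsto e^{in\varphi}/\sqrt{2\pi}$, extending spin operators by zero. We also write $|n)$ for these basis functions. Let $\hat n=-i\partial_\varphi$, $\|\psi\|_j=\|(1+|\hat n|)^j\psi\|$ and $\mu^2=I(I+1)-w_0^2$. We compare

$$U(\lambda)=\exp\!\big[i\ln\lambda\;(I_z-w_0)\circ I_y/\mu\big],\qquad W(\lambda)=\exp\!\big[i\ln\lambda\;\hat n\circ\sin\varphi\big].$$

The change of variable $u=2\tan(\varphi/2)$ identifies $L^2$ of the circle unitarily with $L^2(\mathbb R,du)$. There $W(\lambda)$ is the dilation $\psi(u)\mapsto\lambda^{1/2}\psi(\lambda u)$. With $\hat p=-i\partial_u$,

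$$W^\dagger\hat nW=\lambda\,\hat p\circ\Big(1+\frac{u^2}{4\lambda^2}\Big)=\lambda\,\hat n\circ v_\lambda,\qquad v_\lambda=v+\lambda^{-2}(1-v).\tag{9}$$

In particular, $\|W(\lambda^{\pm1})\psi\|_j\le C\lambda^j\|\psi\|_j$ for $\lambda\ge1$ and $j\le3$.

The elements $\mu_m=\langle m+1|I_+|m\rangle$ satisfy

$$|\mu_m/\mu-1|\le|\mu_m^2-\mu^2|/\mu^2\le C\big[|w_0|(1+|n|)+(1+|n|)^2\big]/\mu^2,$$

also outside the spin space, where $\mu_m=0$. Duhamel's formula then yields

$$\|(U(\lambda^{\pm1})-W(\lambda^{\pm1}))\psi\|\le C\,\frac{|w_0|\lambda^2\|\psi\|_2+\lambda^3\|\psi\|_3}{\mu^2}.\tag{10}$$

For bounded $w_0$ we have in addition

$$\|(I_x/I-\cos\varphi)\psi\|+\|(I_y/I-\sin\varphi)\psi\|\le C\big(\|\psi\|/I+\|\psi\|_2/I^2\big).\tag{11}$$

In the rest of Sec. III the centre is $0$ or $1/2$, according to the spin.

**Lemma 2.** For all fixed integers $n,n'$, the operator $|n)(n'|$ is in $\mathfrak g$.

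*Proof.* We first show how to narrow a band. Suppose that $f(\hat n/M)\in\mathfrak g$, with $f\in C_0$ and $f(0)\ne0$. Let $\lambda\to\infty$, $M\lambda\le I^{0.65}$ and $M'=M/\lambda\ge1$. For a constant $c$, put

$$D=e^{-icM'\cos\varphi}f(A)\,e^{icM'\cos\varphi}-f(A),\qquad A=\frac{W^\dagger\hat nW}M=\frac{\hat n\circ v_\lambda}{M'} .$$

Replacing $W$ by $U$ and $\cos\varphi$ by $I_x/I$ turns $D$ into an element of $\mathfrak g$. To bound the change, approximate $f$ uniformly by a function of compact support, so that only $|n|=O(M)$ matters. By (10) and (11) the error is then $O((M\lambda)^3/I^2+M'/I)=o(1)$. Hence $D\in\mathfrak g$.

To evaluate $D$, approximate $f$ instead by $\int\hat f(\alpha)e^{i\alpha\xi}d\alpha$ with $\hat f$ smooth and compactly supported. Let $\gamma_\alpha(\varphi)$ be the flow of $v_\lambda/M'$ at time $\alpha$. Then

$$(D\psi)(\varphi)=\int\hat f(\alpha)\Big[e^{icM'(\cos\gamma_\alpha-\cos\varphi)}-1\Big](\partial_\varphi\gamma_\alpha)^{1/2}\,\psi(\gamma_\alpha)\,d\alpha .$$

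The bracket is $O(v_\lambda(\varphi))$, and the factors after it form a unitary operator. Multiply $D$ on the left by a continuous cutoff that vanishes near $\varphi=\pi$ and equals 1 where $v\ge\delta$. This changes $D$ by $O(\delta+\lambda^{-2})$, uniformly in $M'$.

On the support of the cutoff we may substitute $\alpha'=M'(\gamma_\alpha-\varphi)$. The operator becomes

$$\int\mathcal K(\varphi,\alpha')\,e^{i\alpha'\hat n/M'}d\alpha',$$

whose norm is at most $\int\sup_\varphi|\mathcal K|\,d\alpha'$. The kernel $\mathcal K$ is continuous and has uniformly bounded support. It converges uniformly as $N\to\infty$, both when $M'$ is constant and when $M'\to\infty$.

Rotations about $z$ translate $\mathcal K$ in $\varphi$. Finite averages of them therefore approximate the operator in which $\mathcal K$ is replaced by its mean over $\varphi$. That operator is a function of $\hat n/M'$ vanishing at infinity. Removing the two approximations, we obtain the following.

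* If $M'\to\infty$, then $\alpha'\to\alpha v$, and $f_1(\hat n/M')\in\mathfrak g$, where $f_1\in C_0$ is given by
$$f_1(\xi)=\int\frac{d\varphi}{2\pi}\big[f(v(\xi-c\sin\varphi))-f(v\xi)\big].$$
By dominated convergence $f_1(0)\to-f(0)$ as $c\to\infty$. We fix $c$ so that $f_1(0)\ne0$.
* If $M'$ is constant, then $\sum_ng_n|n)(n|\in\mathfrak g$ for a fixed real sequence $g_n$ that tends to zero as $|n|\to\infty$. As the constant $M'$ is increased, the limiting kernel tends to that of the first case, so $g_0$ tends to $f_1(0)$. We fix $M'$ so that $g_0\ne0$.

Starting from Lemma 1, apply this step three times:

$$I^{0.55}\to I^{0.45}\to I^{0.25}\to\text{constant}.$$

Moving the centre by a fixed integer in the last step gives the corresponding translate of $g$, so all translates are in $\mathfrak g$.

Now commute $I_+/I$ repeatedly with these translates. This gives $\sum_na_n|n+1)(n|$ for every $a$ in the algebra generated by the translates of $g_{n+1}-g_n$. The latter sequence is nonzero and tends to zero, so it is not periodic. Its translates thus separate points and have no common zero. By the Stone-Weierstrass theorem, every $|n+1)(n|$ is in $\mathfrak g$.

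Adjoints and commutators give $|n)(n'|$ and $|n)(n|-|n')(n'|$ for $n\ne n'$. Averaging the last operator over many $n'$ gives $|n)(n|$. ∎

### D. Connecting distant states

Let $|e\rangle$ be the centre level. Let $\mathcal V$ be the closed linear space of bounded vector sequences $\psi$ with $|\psi\rangle\langle e|\in\mathfrak g$. By Lemma 2 it contains every fixed function on the circle. The identity

$$\big[\,|\psi\rangle\langle e|,\ |e\rangle\langle\psi'|\,\big]=|\psi\rangle\langle\psi'|-\langle\psi'|\psi\rangle\,|e\rangle\langle e|$$

shows that

$$|\psi\rangle\langle\psi'|\in\mathfrak g\quad\text{for all }\psi,\psi'\in\mathcal V.\tag{12}$$

**Lemma 3.** If a fast unitary $Y$ maps one unit vector $\psi\in\mathcal V$ into $\mathcal V$, then $Y\mathcal V=\mathcal V$.

*Proof.* For $\psi'\in\mathcal V$, Eq. (12) gives $|Y\psi'\rangle\langle Y\psi|\in\mathfrak g$. Its commutator with $|Y\psi\rangle\langle e|$ is $|Y\psi'\rangle\langle e|-\langle e|Y\psi'\rangle\,|Y\psi\rangle\langle Y\psi|$. The last term is in $\mathfrak g$, so $Y\psi'\in\mathcal V$. The same argument applies to $Y^{-1}$. ∎

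**Lemma 4.** All rotations preserve $\mathcal V$, and all coherent states belong to $\mathcal V$.

*Proof.* Fix smooth unit functions $\psi_1$ and $\psi_2$, supported in $0.4\le\varphi\le0.6$ and $|\varphi|\le0.1$ respectively. We construct a fast unitary that leaves $\psi_1$ unchanged and focuses $\psi_2$.

We need the Bernstein-Walsh theorem [20]. A function holomorphic near a compact planar set with connected complement is approximated on that set, by polynomials of degree $q$, with error $O(e^{-bq})$ for some $b>0$. If the set contains an arc, Bernstein's lemma [20] bounds these polynomials on the unit circle by $e^{O(q)}$.

The variable $\zeta=e^{i\sin\varphi}$ maps the two supports onto disjoint arcs. Hence there are polynomials $P(\zeta)=\sum_{j=0}^qc_j\zeta^j$ with $\sum|c_j|=e^{O(q)}$ such that

$$\cos\varphi\;\mathrm{Re}\,P(e^{i\sin\varphi})=O(e^{-bq})+\begin{cases}0&\text{on the support of }\psi_1,\\-u^2/2&\text{on the support of }\psi_2.\end{cases}$$

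Take $q=\lceil\delta\ln I\rceil$ with a small constant $\delta$. Take $\kappa=I^{1/(2l)}$, where $l$ is a fixed integer so large that $\kappa\le I^\delta$ and $\kappa e^{-bq}\to0$.

The operator $S=I_x-iI_z$ raises $I_y$ by one. With $E_j=\exp(ijI_y^2/2I)$ we therefore have

$$E_jSE_j^\dagger=e^{ij(I_y-1/2)/I}S .$$

Let $B_j$ be the Hermitian part of $\kappa c_jE_jSE_j^\dagger/I$, and put $\Gamma=e^{iB_q}\cdots e^{iB_0}$. Each factor is a rotation conjugated by $E_j$. Neighbouring twists combine, and the total time is $O(q/\chi I)$. Thus $\Gamma$ is fast.

All commutators $[B_i,B_j]$ have norm at most $I^{O(\delta)-1}$, so $\Gamma\approx\exp(i\sum B_j)$. On vectors with $\|\psi\|_2\le I^{O(\delta)}$, Eq. (11) replaces $\sum B_j$ by multiplication with $\kappa\cos\varphi\,\mathrm{Re}\,P$, with error $I^{O(\delta)-1}$. Such a bound on $\|\psi\|_2$ persists under the evolution generated by this multiplier. For small $\delta$, Duhamel's formula gives

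$$\Gamma\psi_1\approx\psi_1,\qquad\Gamma\psi_2\approx e^{-i\kappa u^2/2}\psi_2 .$$

Next put $\lambda=(I/\kappa)^{1/2}$ and define the fast unitary

$$\Lambda=U(\lambda)^\dagger\exp[-i(I_z-w_0)^2/2I]\,U(\lambda).$$

By (9), $W^\dagger\hat n^2W/2I$ differs from $\hat p^2/2\kappa$ by $O(1/I)$ times polynomials of fixed degree in $u$ and $\hat p$. The Schwartz seminorms of $\psi_1$ and $e^{-i\kappa u^2/2}\psi_2$ are bounded by powers of $\kappa$, and they remain so under $e^{-it\hat p^2/2\kappa}$ for $0\le t\le1$. On these two states, Duhamel's formula and (10) replace $\Lambda$ by $e^{-i\hat p^2/2\kappa}$, with error $\kappa^{O(1)}I^{-1/2}=o(1)$.

The free propagator then gives

$$\Lambda\Gamma\psi_1\approx\psi_1,\qquad\Lambda\Gamma\psi_2\approx e^{-i\pi/4}e^{i\kappa u^2/2}\kappa^{1/2}\tilde\psi_2(\kappa u)\approx e^{-i\pi/4}U(\kappa)\tilde\psi_2 ,$$

where the fixed function $\tilde\psi_2$ is the Fourier transform of $\psi_2$ in $u$.

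By the first relation and Lemma 3, $\Lambda\Gamma$ preserves $\mathcal V$. By the second and Lemma 3 again, so does $U(\kappa)$, and hence so does $U(\kappa)^l=U(\sqrt I)$.

Apply $U(\sqrt I)$ to the fixed function $\pi^{-1/4}e^{-u^2/2}$. By (10) the result is $(I/\pi)^{1/4}e^{-Iu^2/2}+o(1)$. By the local limit theorem for the binomial distribution, this is the coherent state along $x$, up to $o(1)$ in norm. That state is therefore in $\mathcal V$.

Rotations about $x$ fix this state up to a phase, and rotations about $z$ fix $|e\rangle$ up to a phase. Lemma 3 and the Euler decomposition complete the proof. ∎

## IV. RESULTS

### A. Proof of Theorem 1

The proof consists of four steps.

**1. Concentrated states.** For a unit vector $\psi$, let $d\nu=N|\langle r|\psi\rangle|^2dr/4\pi$. Suppose that $\int\mathrm{dist}(r,\mathcal P)^2d\nu=O(1/N)$, where $\mathcal P$ has at most two points. We show that $\psi\in\mathcal V$.

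In the integral $\psi=\mathrm{Op}(1)\psi$, discard the set $X$ of points farther than $R/\sqrt N$ from $\mathcal P$. Since $\|\mathrm{Op}(1_X)\psi\|^2\le\nu(X)$, the error is $O(1/R)$. The remaining area is $O(R^2/N)$, and $|r\rangle\langle r|$ has Lipschitz constant $O(\sqrt N)$. A Riemann sum with a bounded number of coherent states and bounded coefficients thus approximates the rest. Lemma 4 and the closedness of $\mathcal V$ give the claim.

**2. The uniform state.** Multiply the amplitudes of $|s\rangle$ by a smooth cutoff in $m/I$ that vanishes near $\pm1$. This can be done with arbitrarily small error. The resulting vector $\psi$ has components

$$(I_y\psi)_m=(\mu_{m-1}\psi_{m-1}-\mu_m\psi_{m+1})/2i=O(N^{-1/2}),$$

so $\|I_y\psi\|=O(1)$. Hence $\psi$ is within $O(1/R)$ of the span of the eigenvectors of $I_y$ with eigenvalues in $[-R,R]$. These are rotated central levels and belong to $\mathcal V$ by Lemmas 2 and 4. Thus $|s\rangle\in\mathcal V$.

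**3. The marked state.** For $|w\rangle$, the mean of $z$ under $\nu$ is $w/(I+1)$. If $k$ is bounded, step 1 applies with $\mathcal P$ a pole.

Suppose that $k\to\infty$, and take the centre $w_0=w$ in the definitions of $U$ and $W$. Since $\mu^2\ge Ik$, the unitary $U(\lambda)$ is fast for $1\le\lambda\le k$.

We claim that it preserves $\mathcal V$. By (5),

$$(I_z-w)\circ I_y/I^2=\mathrm{Op}(h)+O(1/I),\qquad\text{where now }h=(z-z_0)y,\quad z_0=w/I .$$

For every $z_0\in[-1,1]$, the function $h$ has at most two global minima, and they are nondegenerate. Indeed, the critical points with $h\ne0$ lie at $(0,\sin\vartheta,\cos\vartheta)$ with $2\cos^2\vartheta-z_0\cos\vartheta=1$, and at most two of them have $h<0$. The Hessian there is diagonal, with the nonzero entries $\pm\sin\vartheta\,(z_0^2+8)^{1/2}$ and $-\tan\vartheta$.

Since $z_0$ converges, it follows that $h-\min h\ge c\,\mathrm{dist}(r,\mathcal P)^2$ for large $N$, where $c>0$ is fixed and $\mathcal P$ consists of at most two local minima. A coherent trial state shows that a ground state of $(I_z-w)\circ I_y$ has $\int h\,d\nu\le\min h+O(1/I)$. By step 1 this ground state is in $\mathcal V$. It is an eigenvector of $U(\lambda)$, so Lemma 3 proves the claim.

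Now take the coherent state with $\langle I_z\rangle=w$ and zero azimuth. Its variance $\Delta^2=(I^2-w^2)/2I$ lies between $(k-1)/2$ and $k$. By the local limit theorem, its wave function is proportional to $\Delta^{1/2}e^{-\Delta^2\varphi^2}$, up to $o(1)$ in norm. Rotations about $z$ translate it, and the translates of a Gaussian span a dense subspace of $L^2(\mathbb R)$. Hence $\Delta^{1/2}\psi(\Delta\varphi)\in\mathcal V$ for every fixed $\psi\in L^2(\mathbb R)$.

For fixed $R$, the vector $W(\Delta/R)|w\rangle$ has this form up to $o(1)$. By (10) it differs from $U(\Delta/R)|w\rangle$ by $O(R^{-2})$. Since $U(\Delta/R)$ preserves $\mathcal V$, the state $|w\rangle$ is within $O(R^{-2})$ of $\mathcal V$. Letting $R\to\infty$ gives $|w\rangle\in\mathcal V$.

**4. The propagator.** The state $|I\rangle$ is coherent, so it is also in $\mathcal V$. The distinct vectors among $|s\rangle,|w\rangle,|I\rangle$ are asymptotically orthonormal. Write $V=e^{iA}$, where $A$ is Hermitian, supported on their span, and of norm at most $\pi$. Then $A$ is a combination of their outer products with bounded coefficients. By (12), $A\in\mathfrak g$, so $V$ is fast. ∎

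### B. Proof of Theorem 2

Let $U$ now denote the propagator of any pulse (2) of duration $T$. In the frame that follows the RF rotations, the Hamiltonian is $\chi(\mathbf b\cdot\mathbf I)^2$ for a unit vector $\mathbf b(t)$. For a constant unit vector $\mathbf a$, the Heisenberg operators obey

$$\frac d{dt}\,\mathbf a\cdot\mathbf I=2\chi\,(\mathbf b\cdot\mathbf I)\circ\big((\mathbf a\times\mathbf b)\cdot\mathbf I\big).$$

Therefore $\max_{\mathbf a}\|[I_z,\mathbf a\cdot\mathbf I(t)]\|$, which starts at $I$, grows at a rate of at most $4\chi I$. Put $Z=e^{2\pi iI_z/N}$. The inequality $\|[e^{iA},e^{iB}]\|\le\|[A,B]\|$ for Hermitian $A,B$ gives

$$\|[UZU^\dagger,Z]\|\le\frac{2\pi^2}N\,e^{2\chi NT}.\tag{13}$$

The vectors $s_j=Z^j|s\rangle$, $j=0,-1,-2$, are orthonormal, and each has overlap of modulus $N^{-1/2}$ with $|w\rangle$. Thus $G_w$ and $G_w^\dagger$ fix $s_{-1}$ and $s_{-2}$ up to $O(N^{-1/2})$, while $G_ws_0=|w\rangle$. Consequently

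$$[G_wZG_w^\dagger,Z]\,s_{-2}=|w\rangle-|s\rangle+O(N^{-1/2}).$$

If $U$ is within $1/4$ of $G_w$ up to a phase, the left side of (13) is at least $\sqrt2-1-o(1)>1/3$. Since $6\pi^2<60$, Eq. (4) follows. ∎

### C. Scope

The upper bound is asymptotic. The constants $C$ and $N_0$ are not evaluated, the RF amplitude and the number of pulses grow with $N$, and relaxation is ignored. For $1<k\ll N$ the bounds (3) and (4) do not match, and we leave the optimal time in that range open.

The large-$N$ regime is accessible with collective spins. There Theorem 1 also prepares any Dicke state with $|w|\le(1-\gamma)I$ from a product state in time $O(\ln N/\chi N)$, using only uniform two-body couplings and global rotations.

For $I=3/2$, the two instances missing in [4] have an elementary remedy. Number the levels $0,\dots,3$ as in [4], and let $P$ be the selective $\pi$ pulse with $P|0\rangle=|1\rangle$ and $P|1\rangle=-|0\rangle$. Conjugation by $P$ turns the Fenner Hamiltonian for level 0 into that for level 1, with the sign of its 0–1 element reversed. It therefore suffices to reverse the phase of that tone in the pulse of [4] and to place the pulse between $P$ and $P^\dagger$. Level 3 is treated in the same way, using the 2–3 transition.

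## V. SUMMARY

The continuous Grover evolution can be realized for every marked level of a large spin with only the quadrupolar coupling and an RF field. Squeezing near a saddle point selects first a band of levels and then single levels. A weak pulse train connects these levels to all coherent states, and through them to the uniform and marked states. The shortest duration is of order $\ln N/\chi N$, both on average and for all but an arbitrarily small fraction of the marked levels. This is shorter, by a factor of order $N/\ln N$, than the time needed to resolve a single line of the spectrum.
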